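\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\crit}{crit}

\title[The ML-degree of almost all graphs]{Almost All Gaussian Graphical Models Have Maximum Likelihood Degree $2^{\Theta(n^2)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth of the maximum likelihood degree of Gaussian graphical models up to a constant factor in the exponent. It is $2^{\Theta(n^2)}$ for almost all graphs on $n$ vertices, which is the largest order possible for any linear space of symmetric $n\times n$ matrices. The same holds for every graph with a positive density of induced $8$-cycles. If each vertex of a fixed graph carries a random vector of dimension $b$, then the degree is either $1$ or $2^{\Theta(b^2)}$. The proofs degenerate the graph by compressions, and the likelihood function to the matrix multiplication tensor.
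\end{abstract}

\maketitle

\section{Introduction}

A linear subspace $\cL$ of the space $\SSS^n$ of complex symmetric $n\times n$ matrices defines a linear concentration model. Its \emph{maximum likelihood degree} (or \emph{ML-degree}) counts the complex critical points of
\[
\ell_S(K)=\log\det K-\tr(SK),\qquad K\in\cL,
\]
for generic $S\in\SSS^n$. This number is bounded by the degree of the reciprocal variety $\PP\cL^{-1}$, the closure of the set of inverses of matrices in $\PP\cL$. For generic $\cL$ the two numbers agree \cite{SU10} and are computed in \cite{MMMSV}. Jiang, Kohn and Winter \cite{JKW} describe the locus where they differ.

The models used most in statistics are far from generic. For a graph $G$ on $n$ vertices, let $\cL_G$ consist of the matrices $K\in\SSS^n$ with $K_{uv}=0$ whenever $u\neq v$ are non-adjacent, and write $\mld(G)$ for its ML-degree. We have $\mld(G)=1$ exactly when $G$ is chordal \cite{SU10,ADMV}. So a graph with any given number of edges can lose all but one of the critical points of a generic model. Sturmfels and Uhler asked for the degree and the ML-degree of these models \cite[Questions~1 and~2]{SU10}, and answers are available only for special families. In this paper we find the order of the logarithm of both numbers for almost all graphs.

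\subsection{Main results}
We write $G(n,p)$ for the random graph on $n$ vertices whose edges are present independently with probability $p$.

\begin{thm}\label{thm:random}
There are absolute constants $c,C>0$ with the following property. Let $p=p(n)$ satisfy $pn\to\infty$ and $(1-p)n^2\to\infty$, and set $\bar p=\min(p,1-p)$. With probability tending to one, $G=G(n,p)$ satisfies
\[
c\,\bar p\,n^2\;\le\;\log_2\mld(G)\;\le\;\log_2\deg(\PP\cL_G^{-1})\;\le\;C\,\bar p\,n^2\log(1/\bar p).
\]
In particular, for almost all graphs on $n$ vertices, both the ML-degree and the degree of the reciprocal variety are $2^{\Theta(n^2)}$.
\end{thm}

No subspace of $\SSS^n$ has ML-degree above $2^{\binom{n+1}{2}}$; see Lemma~\ref{lem:upper}. Hence the ML-degree of a typical graph is at least a fixed positive power of the largest ML-degree of any linear concentration model of the same size.

We deduce Theorem~\ref{thm:random} from a deterministic criterion. We call a graph \emph{thick} if it contains four disjoint connected vertex sets $B_1,\dots,B_4$, each with at least two vertices, such that two different sets $B_i,B_j$ are joined by an edge exactly when $i-j$ is odd. Every cycle of length at least $8$ is thick.

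\begin{thm}\label{thm:dense}
Let $H$ be a thick graph on $h$ vertices and let $\varepsilon>0$. There is a constant $c>0$ such that every graph $G$ on $n$ vertices with at least $\varepsilon n^h$ induced copies of $H$ satisfies $\mld(G)\ge 2^{cn^2}$.
\end{thm}

This applies to all quasi-random graphs of density strictly between $0$ and $1$, such as the Paley graphs \cite{CGW}. The word ``thick'' cannot be replaced by ``non-chordal''; see Example~\ref{exa:bipartite}.

Both theorems rest on a dichotomy for models with vector-valued nodes. The \emph{blow-up} $H[b]$ is obtained from a graph $H$ by replacing each vertex by a clique of size $b$, called a \emph{class}, and each edge by a complete bipartite graph.

\begin{thm}\label{thm:blowup}
Let $H$ be a graph on $h$ vertices and $b\ge1$. If $H$ is chordal, then $\mld(H[b])=1$. Otherwise,
\[
2^{b^2/576}\;\le\;\mld(H[b])\;\le\;2^{\binom{hb+1}{2}}.
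\]
\end{thm}

\begin{rem}
Uhler \cite{Uhler} showed that $\mld(K_{2,m})=2m+1$. Dinu and Vodi\v{c}ka \cite{DV} proved the formula $\mld(C_n)=(n-3)2^{n-2}+1$ for cycles, conjectured by Drton, Sturmfels and Sullivant. Metya \cite{Metya} treats graphs that become chordal after adding one edge, or several non-interacting edges, and shows that blowing up vertices can increase the ML-degree. All these formulas are at most exponential in $n$, and we know of no earlier superexponential lower bound for graphs.
\end{rem}

\begin{rem}
We borrow several ideas. Monotonicity under induced subgraphs is due to Am\'endola, Dinu, Micha\l{}ek and Vodi\v{c}ka \cite{ADMV}. The compression of a graph is the operation of Kelmans \cite{Kelmans}, and viewing such operations as limits of linear substitutions is familiar from algebraic shifting \cite{Kalai}. The reduction to three determinants in Section~\ref{sec:cycle} is a block version of the computations in \cite{Uhler,Metya}. The weights in Lemma~\ref{lem:cubic} come from Strassen's degeneration of matrix multiplication to a diagonal tensor \cite{Strassen}. Lemma~\ref{lem:intermediate} amplifies probabilities by monotone formulas, in the spirit of Valiant \cite{Valiant}.
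\end{rem}

Sections~\ref{sec:ml} and~\ref{sec:compression} contain our tools. Theorems~\ref{thm:blowup}, \ref{thm:dense} and~\ref{thm:random} are then proved in Sections~\ref{sec:cycle}, \ref{sec:dense} and~\ref{sec:random}, in this order. Section~\ref{sec:examples} gives examples.

\section{Maximum likelihood estimation}\label{sec:ml}

In this section we explain how special data bound the ML-degree from below, and we prove the upper bound. For a holomorphic function $f$ on an open subset of a vector space, let $\crit(f)$ be the number of critical points with invertible Hessian. We allow $f$ to involve logarithms, since only its differential matters. The implicit function theorem gives the following.

\begin{lemma}\label{lem:persist}
If $df_t\to df$ locally uniformly on the domain of $f$ as $t\to0$, and $\crit(f)\ge D$ for an integer $D$, then $\crit(f_t)\ge D$ for all sufficiently small $t$.
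\end{lemma}

The annihilator $\cL_G^\perp$ of $\cL_G$ under the trace pairing consists of the symmetric matrices supported on the non-edges of $G$. For $S\in\SSS^n$ we consider the function
\[
f_S(Y)=\log\det(S+Y),\qquad Y\in\cL_G^\perp .
\]
We set $N=\binom{n+1}{2}$ and $k=\dim\cL_G=n+|E(G)|$.

\begin{lemma}\label{lem:dual}
We have $\crit(f_S)\le\mld(G)$ for all $S\in\SSS^n$, with equality for generic $S$.
\end{lemma}

\begin{proof}
Consider the morphism of smooth irreducible $N$-dimensional varieties
\[
\Phi:\{K\in\cL_G\mid\det K\ne0\}\times\cL_G^\perp\longrightarrow\SSS^n,\qquad (K,Y)\longmapsto K^{-1}-Y .
\]
A matrix $K$ is critical for $\ell_S$ if and only if $K^{-1}-S\in\cL_G^\perp$. A matrix $Y$ is critical for $f_S$ if and only if $(S+Y)^{-1}\in\cL_G$. So both sets of critical points are in bijection with $\Phi^{-1}(S)$. The kernel of $d\Phi$ at $(K,Y)$ is isomorphic to $\{Y'\in\cL_G^\perp\mid KY'K\in\cL_G\}$, which is the kernel of the Hessian of $f_S$ at $Y$. By generic smoothness, $\crit(f_S)=\mld(G)$ for generic $S$. The inequality now follows from Lemma~\ref{lem:persist}.
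\end{proof}

\begin{lemma}\label{lem:upper}
Let $\cL\subset\SSS^n$ have dimension $k$ and contain an invertible matrix. Then its ML-degree is at most $\deg(\PP\cL^{-1})$, and $\deg(\PP\cL^{-1})\le\binom Nk$.
\end{lemma}

\begin{proof}
The first claim is part of \cite[Theorem~1.1]{JKW}. For the second, let $\mathcal A\subset\SSS^n$ be a generic affine subspace of dimension $N-k$. The degree of $\PP\cL^{-1}$ is the number of solutions $(K,\Sigma)\in\cL\times\mathcal A$ of $K\Sigma=I$. These are isolated points of a linear section of the Segre variety $\PP^k\times\PP^{N-k}$, which has degree $\binom Nk$. The refined B\'ezout theorem \cite[Section~12.3]{Fulton} gives the bound.
\end{proof}

\section{Compressions of graphs}\label{sec:compression}

Let $uw$ be an edge of $G$. To \emph{compress} $uw$ is to replace $u$ and $w$ by two adjacent vertices $u\vee w$ and $u\wedge w$. Any other vertex is joined to $u\vee w$ if it was adjacent to at least one of $u,w$, and to $u\wedge w$ if it was adjacent to both. We write $H\preceq G$ if a graph isomorphic to $H$ arises from $G$ by compressing edges and deleting vertices.

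Compressing $uw$ and deleting $u\wedge w$ is the usual \emph{contraction} of the edge. If we delete $u\vee w$ instead, we say that we \emph{intersect} the edge.

\begin{prop}\label{prop:monotone}
If $H\preceq G$, then $\mld(H)\le\mld(G)$.
\end{prop}

\begin{proof}
The case $H=G-v$ is \cite[Lemma~2.1]{ADMV}, and we recall the argument. Let $T$ be the set of vertices of $H$ not adjacent to $v$, and let $S$ be generic data for $H$. The principal minor $\det K_{TT}$ does not vanish identically on $\cL_H$, because $I\in\cL_H$. Its zero set therefore has non-dense image under $\Phi$, and $K_{TT}$ is invertible at all critical points of $f_S$, where $K=(S+Y)^{-1}$. For $Y\in\cL_H^\perp$ and $y\in\CC^T$ we have
\[
f_{S\oplus1}(Y,y)=f_S(Y)+\log(1-y^\top K_{TT}\,y).
\]
So each critical point $Y$ of $f_S$ gives a non-degenerate critical point $(Y,0)$ of $f_{S\oplus1}$.

Now let $H$ arise by compressing $uw$. We identify symmetric matrices with quadratic forms, so that $\cL_G^\perp$ is spanned by the monomials $x_yx_z$ for the non-edges $yz$. For $t\neq0$, let $\varphi_t$ be the substitution $x_w\mapsto x_u+tx_w$. It multiplies all determinants by $t^2$. None of $x_u^2$, $x_ux_w$, $x_w^2$ is among our monomials, as $uw$ is an edge. Hence $\varphi_t(\cL_G^\perp)$ has a basis consisting of the monomials of $\cL_G^\perp$ without $x_u$ and $x_w$, together with the following forms for $z\ne u,w$:
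\begin{itemize}
\item $x_zx_u$ and $x_zx_w$, if $z$ is adjacent to neither $u$ nor $w$;
\item $x_zx_u$, if $z$ is adjacent to $w$ only;
\item $x_z(x_u+tx_w)$, if $z$ is adjacent to $u$ only.
\end{itemize}
As $t\to0$, this basis converges to the monomial basis of $\cL_H^\perp$, with $u$ in the role of $u\wedge w$ and $w$ in the role of $u\vee w$. Choose $S$ generic for $H$. By Lemma~\ref{lem:persist}, for small $t$ the function $\log\det(S+Y)$ has at least $\mld(H)$ non-degenerate critical points on $\varphi_t(\cL_G^\perp)$. We conclude by applying Lemma~\ref{lem:dual} to $\varphi_t^{-1}(S)$.
\end{proof}

The ML-degree can change drastically when a single edge is added, as paths and cycles show. The next lemma nevertheless lets us work with approximations: compressions collect all errors on few vertices.

\begin{lemma}\label{lem:clean}
Let $G$ be a graph on the vertex set of $C_4[b]$ that differs from $C_4[b]$ in at most $b^2/200$ pairs of vertices. Then $C_4[\lceil b/2\rceil]\preceq G$.
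\end{lemma}

\begin{proof}
Call these pairs \emph{wrong}, and let $V_1,\dots,V_4$ be the classes. Suppose that an edge $uw$ lies inside a class and that neither of the closed neighborhoods of $u,w$ contains the other. We compress it and keep the two new vertices in that class. Every other vertex has as many neighbors among the two vertices as before, so the number of wrong pairs is unchanged. The sum of the squared degrees strictly increases. After finitely many steps, adjacent vertices in the same class have nested closed neighborhoods.

For $i\le j$, choose a maximal family of disjoint wrong pairs $v_1z_1,\dots,v_\mu z_\mu$ with $v_a\in V_i$ and $z_a\in V_j$. For $a\ne a'$, one of the pairs $v_av_{a'}$, $v_az_{a'}$, $v_{a'}z_a$ is wrong. Otherwise $v_a$ and $v_{a'}$ would be adjacent, and each would have a neighbor in $\{z_a,z_{a'}\}$ that the other lacks. There are thus at least $\mu+\binom\mu2\ge\mu^2/2$ wrong pairs, so $\mu\le b/10$.

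We delete all vertices in these ten families. By maximality, no wrong pair survives. Each class loses at most $2b/10$ vertices to the family inside it, and at most $3b/10$ to the others.
\end{proof}

\section{Proof of Theorem~\ref{thm:blowup}}\label{sec:cycle}

The essential case is the $4$-cycle. Throughout this section we fix $d\ge1$ and set
\[
m=6d,\qquad D=2^{\binom{d+1}{2}}.
\]

\begin{prop}\label{prop:cycle}
We have $\mld(C_4[12d])\ge D$.
\end{prop}

The work is done by the following lemma. For $Y\in\CC^{m\times m}$ we write $\hat Y=\left[\begin{smallmatrix}0&Y\\Y^\top&0\end{smallmatrix}\right]$.

\begin{lemma}\label{lem:three}
There are $A_0,A_1,A_2\in\SSS^{2m}$ such that the function
\[
\Psi(Y)=\log\det(A_1+\hat Y)+\log\det(A_2+\hat Y)-\log\det(A_0+\hat Y),
\]
defined where the three determinants are non-zero, satisfies $\crit(\Psi)\ge D$.
\end{lemma}

We derive the proposition and the theorem before we turn to the lemma.

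\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
By Proposition~\ref{prop:monotone}, we may pass to the induced subgraph whose classes $V_1,V_3,V_2,V_4$ have sizes $m,m,2m,2m$. We list the vertices in this order. Over $\CC$ there are square matrices $R_1,R_2$ with $R_iR_i^\top=A_0-A_i$. For a suitable $S$, the affine space $S+\cL_G^\perp$ consists of the matrices
\[
\begin{bmatrix}
A_0+\hat Y&R_1&R_2\\ R_1^\top&I&Y'\\ R_2^\top&Y'^\top&I
\end{bmatrix},\qquad Y\in\CC^{m\times m},\quad Y'\in\CC^{2m\times2m}.
\]
Put $A=A_0+\hat Y$ and $E_i=I-R_i^\top A^{-1}R_i$, so that $\det E_i=\det(A_i+\hat Y)/\det A$. Over the domain of $\Psi$, we use $X=Y'-R_1^\top A^{-1}R_2$ as a coordinate in place of $Y'$. Taking Schur complements gives
\[
f_S=\log\det A+\log\det\begin{bmatrix}E_1&X\\X^\top&E_2\end{bmatrix}
=\Psi(Y)-\tr(E_1^{-1}XE_2^{-1}X^\top)+O(\|X\|^4).
\]
The quadratic form in $X$ is non-degenerate. So every non-degenerate critical point of $\Psi$ gives one of $f_S$ with $X=0$, and Lemma~\ref{lem:dual} applies.
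\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Blow-ups of chordal graphs are chordal, so they have ML-degree one \cite{SU10}. The upper bound follows from Lemma~\ref{lem:upper}. If $H$ is not chordal, then $H[b]$ has an induced subgraph $C_l[b]$ with $l\ge4$. For $l\ge5$, contracting a perfect matching between two consecutive classes turns $C_l[b]$ into $C_{l-1}[b]$. Hence $C_4[b]\preceq H[b]$. For $b\ge12$ we apply Proposition~\ref{prop:cycle} with $d=\lfloor b/12\rfloor$, and note that $\binom{d+1}2\ge(d+1)^2/4\ge b^2/576$. For $b<12$ we use $\mld(C_4)=5$.
\end{proof}

To prove Lemma~\ref{lem:three}, we perturb a very degenerate critical point of $\Psi$. Its origin is visible for scalars.

\begin{exa}
The multisets $\{1,1,0,4\}$ and $\{3,3\}$ have the same sum and the same sum of squares, but different sums of cubes. Therefore
\[
\log(1+y)^2+\log(1+4y)-\log(1+3y)^2=4y^3+O(y^4).
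\]
A small perturbation splits the origin into two critical points. For matrices, $y^3$ becomes the trace of the cube of a symmetric matrix, and there is room for many more.
\end{exa}

\begin{lemma}\label{lem:cubic}
There are $P,Q,C\in\SSS^m$ such that the function
\[
g(U)=\tr(U^3)+\tr(PUQU)+\tr(CU),\qquad U\in\SSS^m,
\]
satisfies $\crit(g)\ge D$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Set $s=d-1$. Take variables $x^a_{ij}$ for $a\in\{1,2,3\}$ and $i,j\ge0$ with $i+j\le s$. Let
\[
T(x)=\sum x^1_{ij}\,x^2_{jl}\,x^3_{li},
\]
summed over the triples $(i,j,l)$ for which all three variables exist. We multiply $x^1_{ij}$, $x^2_{jl}$ and $x^3_{li}$ by the powers of $t$ with exponents
\[
i^2+2ij-2si+s^2,\qquad j^2+2jl-2sj,\qquad l^2+2li-2sl.
\]
These add up to $(i+j+l-s)^2$. As $t\to0$, the rescaled cubic converges to the sum $T_0$ of the $\binom{d+1}2$ monomials with $i+j+l=s$. Every variable occurs in exactly one of them. The function $xyz-x-y-z$ has the two non-degenerate critical points $\pm(1,1,1)$, so $\crit(T_0-\sum x^a_{ij})=D$. We apply Lemma~\ref{lem:persist} and undo the scaling. This gives a linear form $\lambda$ with $\crit(T+\lambda)\ge D$.

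\emph{Step 2.} We index the rows and columns of $W\in\SSS^m$ by the triples $(\pm,a,i)$ with $a\in\{1,2,3\}$ and $0\le i\le s$. For $i+j\le s$, we denote the entry in position $\{(+,a,i),(-,a,j)\}$ by $x^a_{ij}$ and call this position \emph{free}. Let $Z\in\SSS^m$ be the permutation matrix that exchanges $(-,a,i)$ and $(+,a+1,i)$, where $a+1$ is read modulo $3$.

Suppose that $W$ vanishes outside the free positions. Then $WZ$ is block diagonal with respect to the signs. It has the entry $x^a_{ij}$ in row $(+,a,i)$ and column $(+,a+1,j)$, and also in row $(-,a,j)$ and column $(-,a-1,i)$. Each block contributes $3T(x)$ to the trace of the cube, so
\[
\tr((WZ)^3)=6\,T(x).
\]

We now suppress the other positions by a quadratic term. For small $t>0$ put
\[
h_{(\pm,a,i)}=t^{-2i-1},\qquad \theta_{(+,a,i)}=a+t^{2d+1},\qquad\theta_{(-,a,i)}=-a,
\]
and let $P_t,Q_t$ be the diagonal matrices with entries $h_\alpha$ and $h_\alpha\theta_\alpha$. Then
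\[
\tr(P_tWQ_tW)=\sum_{\{\alpha,\alpha'\}}\mu_{\alpha\alpha'}W_{\alpha\alpha'}^2,
\]
where $\mu_{\alpha\alpha'}=h_\alpha h_{\alpha'}(\theta_\alpha+\theta_{\alpha'})$ for $\alpha\ne\alpha'$, and $\mu_{\alpha\alpha}=h_\alpha^2\theta_\alpha$. In position $\{(+,a,i),(-,a,j)\}$ the coefficient is $t^{2(s-i-j)+1}$. In all other positions we have $|\theta_\alpha+\theta_{\alpha'}|\ge1/2$. So, as $t\to0$, the coefficient tends to $0$ in the free positions and to infinity in absolute value elsewhere. In the latter positions we substitute $W_{\alpha\alpha'}=\mu_{\alpha\alpha'}^{-1/2}y_{\alpha\alpha'}$. Then
\begin{equation}\label{eq:cubic}
\tr((WZ)^3)+\tr(P_tWQ_tW)+6\lambda(x)
\end{equation}
converges to $6(T+\lambda)(x)+\sum y_{\alpha\alpha'}^2$. By Lemma~\ref{lem:persist}, the function \eqref{eq:cubic} has at least $D$ non-degenerate critical points for small $t$.

\emph{Step 3.} Write $Z=R^\top R$ with $R$ invertible. The substitution $U=RWR^\top$ turns \eqref{eq:cubic} into a function of the required form, with $P=R^{-\top}P_tR^{-1}$ and $Q=R^{-\top}Q_tR^{-1}$.
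\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
With $P,Q,C$ as in Lemma~\ref{lem:cubic}, define
\[
M_0=\begin{bmatrix}0&3I\\3I&0\end{bmatrix},\qquad
M_1=\begin{bmatrix}-4tP&I+2t^4C\\I+2t^4C&tQ\end{bmatrix},\qquad
M_2=\begin{bmatrix}2I&2I\\2I&2I\end{bmatrix},
\]
and let $\psi_i=\log\det(I+M_i\hat Y)$. For $t\ne0$ we write $Y=t^2U+t^3V$, with $U$ symmetric and $V$ skew-symmetric. We have $\psi_0=2\log\det(I+3Y)$ and $\psi_2=\log\det(I+4t^2U)$. The series $\log\det(I+X)=\tr X-\frac12\tr X^2+\frac13\tr X^3-\cdots$ gives, locally uniformly in $(U,V)$,
\begin{align*}
\psi_0&=6\tr Y-9\tr Y^2+18\tr Y^3+O(t^7),\\
\psi_1&=2\tr Y-\tr Y^2+\tfrac23\tr Y^3+4t^6\tr(PUQU)+4t^6\tr(CU)+O(t^7),\\
\psi_2&=4t^2\tr U-8t^4\tr U^2+\tfrac{64}3t^6\tr U^3+O(t^7).
\end{align*}
Moreover, $\tr Y=t^2\tr U$, $\tr Y^2=t^4\tr U^2+t^6\tr V^2$ and $\tr Y^3=t^6\tr U^3+O(t^7)$. Hence
\[
t^{-6}(\psi_1+\psi_2-\psi_0)\longrightarrow 4g(U)+8\tr V^2\qquad\text{as }t\to0.
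\]
The form $\tr V^2$ is non-degenerate on skew-symmetric matrices. By Lemma~\ref{lem:persist}, we can fix $t\neq0$ with $\crit(\psi_1+\psi_2-\psi_0)\ge D$. By the same lemma, this remains true after a small perturbation that makes the symmetric matrices $M_i$ invertible. We take $A_i=M_i^{-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dense}}\label{sec:dense}

Let $\beta(G)$ be the largest $b$ with $C_4[b]\preceq G$, or $0$ if there is none. Proposition~\ref{prop:monotone} and Theorem~\ref{thm:blowup} give $\mld(G)\ge2^{\beta(G)^2/576}$. So Theorem~\ref{thm:dense} follows from a combinatorial statement.

\begin{prop}\label{prop:beta}
Under the hypotheses of Theorem~\ref{thm:dense}, we have $\beta(G)\ge cn$ for a constant $c>0$ that depends only on $H$ and $\varepsilon$.
\end{prop}

We work with limits of graphs whose vertices are partitioned into classes $V_1,\dots,V_r$. Let $q\in[0,1]^{r\times r}$ be symmetric. In the \emph{model} $q$, a pair of vertices from classes $a$ and $a'$ is a \emph{non-edge} with probability $q_{aa'}$, independently of all other pairs. A sequence of partitioned graphs \emph{converges} to $q$ if the class sizes tend to infinity and, for every list $a_1,\dots,a_s$ of indices, the labeled graph induced on independent uniform vertices $v_i\in V_{a_i}$ converges in distribution to the model. We call $q$ \emph{tame} if it is the limit of a sequence with
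\[
\beta(G)/\min_a|V_a|\longrightarrow0 .
\]

\begin{lemma}\label{lem:operations}
Limits of tame matrices are tame. If $q$ is tame, then so is the result of each of the following operations.
\begin{enumerate}
\item[(a)] Delete or duplicate indices, that is, pass to $(q_{\sigma(i)\sigma(j)})_{i,j}$ for any map $\sigma$ from a non-empty finite set to $\{1,\dots,r\}$.
\item[(b)] Given $a\ne a'$ with $q_{aa'}<1$, replace $a,a'$ by one index $*$, with $q_{*j}=q_{aj}q_{a'j}$ for the other indices $j$ and $q_{**}=q_{aa}q_{a'a'}q_{aa'}^2$.
\item[(c)] Under the same hypothesis, apply the formulas in {\rm(b)} to the numbers $1-q_{ij}$ instead of $q_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows by a diagonal argument. For the others, take a sequence showing that $q$ is tame, and order each class uniformly at random. For (a), delete the unused classes and cut each remaining class into the required number of almost equal intervals. For (b) and (c), pair the $i$-th vertex of $V_a$ with the $i$-th vertex of $V_{a'}$, for all $i$ up to the smaller class size. Contract, respectively intersect, those pairs that are edges, and delete the other vertices of $V_a\cup V_{a'}$. In every case the new graph $G'$ satisfies $G'\preceq G$, so $\beta(G')\le\beta(G)$.

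The graph induced on a bounded number of distinct positions in the orderings converges in distribution to the model $q$, uniformly in the choice of positions. Events on disjoint sets of positions are therefore asymptotically independent. By Chebyshev's inequality, the frequency of each finite configuration of pairs and vertices converges in probability to its probability in the model. In the model, a pair survives with probability $1-q_{aa'}>0$, independently of all other adjacencies. The adjacencies in $G'$ depend on disjoint sets of old adjacencies, so they are independent, and they have the stated probabilities.

We can thus choose the orderings so that the graphs $G'$ converge to the new matrix, and the smallest class shrinks by at most a constant factor.
\end{proof}

Suppose that $q_{aa}<1$. We can make $m$ copies of the index $a$ and merge them one at a time, using only (b) or only (c). The entry between $i$ merged copies and a further copy is $q_{aa}^i$ or $1-(1-q_{aa})^i$, so all steps are allowed. Hence tameness is preserved by the two operations
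\begin{align*}
\mathsf C_a^m&:\quad q_{aj}\mapsto q_{aj}^m\quad(j\ne a),&& q_{aa}\mapsto q_{aa}^{m^2},\\
\mathsf I_a^m&:\quad q_{aj}\mapsto1-(1-q_{aj})^m\quad(j\ne a),&& q_{aa}\mapsto1-(1-q_{aa})^{m^2}.
\end{align*}
Let $q^\square$ be the symmetric $4\times4$ matrix with $q^\square_{13}=q^\square_{24}=1$ whose other entries on or above the diagonal are zero.

\begin{lemma}\label{lem:square}
The matrix $q^\square$ is not tame.
\end{lemma}

\begin{proof}
Take a sequence converging to $q^\square$, and let $b$ be the smallest class size. By averaging, there are subsets of size $b$ of the four classes that induce a graph differing from $C_4[b]$ in $o(b^2)$ pairs. By Lemma~\ref{lem:clean}, we eventually have $\beta(G)\ge b/2$.
\end{proof}

\begin{lemma}\label{lem:intermediate}
A $2\times2$ matrix $q$ with $q_{11},q_{22}<1$ and $0<q_{12}<1$ is not tame.
\end{lemma}

\begin{proof}
Assume that it is. We apply $\mathsf C_1^m$ and then $\mathsf I_1^M$ with $M=\lceil q_{12}^{-m}\rceil$. The first diagonal entry becomes at most $M^2q_{11}^{m^2}$, which tends to $0$ as $m\to\infty$. The off-diagonal entry becomes $1-(1-q_{12}^m)^M$, which tends to $\rho=1-1/e$. We pass to the limit and repeat this for the second index. It follows that $\left[\begin{smallmatrix}0&\rho\\\rho&0\end{smallmatrix}\right]$ is tame.

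Now let $1,2$ be copies of the first index and $3,4$ copies of the second. For an integer $u\ge1$, set
\[
(m_1,\dots,m_4)=(5u,10u,2,1),\qquad(j_1,\dots,j_4)=(4u,12u,7u,0),\qquad M_a=\lceil\rho^{-j_a}\rceil .
\]
We apply all four operations $\mathsf C_a^{m_a}$, and after that all four operations $\mathsf I_a^{M_a}$. Zero entries stay zero. For $a\in\{1,2\}$ and $a'\in\{3,4\}$ the new entry is
\[
1-(1-\rho^{m_am_{a'}})^{M_aM_{a'}}.
\]
Up to a factor between $1$ and $4$, the number $M_aM_{a'}\rho^{m_am_{a'}}$ equals $\rho^{-u},\rho^{u},\rho^{u},\rho^{-2u}$ for $(a,a')=(1,3),(1,4),(2,3),(2,4)$, respectively. So these tame matrices converge to $q^\square$ as $u\to\infty$. This contradicts Lemma~\ref{lem:square}.
\end{proof}

The last ingredient is a routine application of regularity, and we postpone its proof.

\begin{lemma}\label{lem:regularity}
Suppose that there is a sequence of graphs $G$ on $n\to\infty$ vertices with at least $\varepsilon n^h$ induced copies of $H$ and with $\beta(G)=o(n)$. Then there is a tame matrix $q$, indexed by the vertices of $H$, with $q_{xy}<1$ for all edges $xy$ and $q_{xy}>0$ for all non-edges $xy$.
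\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:beta}]
Suppose that $\beta(G)/n\to0$ along a sequence of graphs satisfying the hypotheses. Since $C_4\preceq H\preceq G$, we have $\beta(G)\ge1$, and so $n\to\infty$. Take $q$ from Lemma~\ref{lem:regularity}, and let $B_1,\dots,B_4$ show that $H$ is thick. We delete all other indices and merge each $B_i$ along a spanning tree by operation (b). This gives the tame $4\times4$ matrix
\[
q'_{ij}=\prod_{x\in B_i}\prod_{y\in B_j}q_{xy}.
\]
We have $q'_{13},q'_{24}>0$. All other entries are less than $1$; on the diagonal this holds because each $B_i$ contains an edge. Lemma~\ref{lem:intermediate} forces $q'_{13}=q'_{24}=1$. Applying $\mathsf C_1^m,\dots,\mathsf C_4^m$ and letting $m\to\infty$, we find that $q^\square$ is tame. This contradicts Lemma~\ref{lem:square}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regularity}]
A pair $(U,U')$ of vertex sets, possibly equal, is \emph{$\gamma$-regular} if its edge density changes by at most $\gamma$ on passing to subsets of relative size at least $\gamma$. We use three standard facts.
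\begin{enumerate}
\item[(i)] For each $\gamma>0$ there is $M(\gamma)$ such that every large graph has a partition into $r$ almost equal parts, with $1/\gamma\le r\le M(\gamma)$, in which all but $\gamma r^2$ pairs of distinct parts are $\gamma$-regular. This is Szemer\'edi's regularity lemma; see \cite{KS}.
\item[(ii)] For each $0<\gamma<1/2$ there is $\delta(\gamma)>0$ such that every graph has a vertex set $U$ of relative size at least $\delta(\gamma)$ for which $(U,U)$ is $\gamma$-regular \cite[Lemma~5.2]{CF}.
\item[(iii)] A sequence of partitioned graphs with growing classes converges to $q$ if all pairs $(V_a,V_{a'})$, including those with $a=a'$, are $o(1)$-regular and have densities tending to $1-q_{aa'}$. This is the counting lemma.
\end{enumerate}
Set $\eta=\varepsilon/(10h^2)$. Fix a small $\gamma\le\eta$, and apply (i) with $\gamma'=\gamma\delta(\gamma)/2$. Call a pair of vertices \emph{exceptional} if it lies inside a part, or lies in an irregular pair, or is an edge in a pair of density below $\eta$, or is a non-edge in a pair of density above $1-\eta$. For large $n$ there are at most $5\eta n^2$ exceptional ordered pairs, so fewer than $\varepsilon n^h$ sets of $h$ vertices contain one. Hence some induced copy of $H$ contains none. Let $V_x$ be the part containing its vertex $x$.

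Choose $U_x\subset V_x$ by (ii). All pairs $(U_x,U_y)$ are $\gamma$-regular. Their density is at least $\eta/2$ for edges $xy$, and at most $1-\eta/2$ for non-edges. For fixed $\gamma$, the sets $U_x$ have size linear in $n$. We let $\gamma\to0$ so slowly that $\min_x|U_x|\to\infty$ and $\beta(G)=o(\min_x|U_x|)$, and pass to a subsequence along which all densities converge. By (iii), the graphs induced on $\bigcup_xU_x$ converge to a tame matrix with the required properties.
\end{proof}

\section{Proof of Theorem~\ref{thm:random}}\label{sec:random}

All statements about $G=G(n,p)$ below hold with probability tending to one. One of the numbers $k=n+|E(G)|$ and $N-k$ equals $(1+o(1))\bar pN$. The two upper bounds therefore follow from Lemma~\ref{lem:upper} and the inequality $\binom Nj\le(eN/j)^j$.

For the lower bound, we construct a graph $G'\preceq G$ on $r\ge c'\sqrt{\bar p}\,n$ vertices with at least $\varepsilon r^8$ induced $8$-cycles, where $c',\varepsilon>0$ are absolute. Theorem~\ref{thm:dense} and Proposition~\ref{prop:monotone} then finish the proof. We fix a small absolute constant $p_0>0$, set $g=\lfloor\bar p^{-1/2}\rfloor$, and treat three ranges separately.

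If $\bar p\ge p_0$, we take $G'=G$.

If $p>1-p_0$, we form $\lfloor n/g\rfloor$ disjoint groups of $g$ vertices. Their number tends to infinity. Each group is a clique with probability at least $1-\binom g2\bar p\ge1/2$, independently of the others, so at least a third of them are cliques. We reduce each such clique to one vertex by intersecting edges, and delete the remaining vertices. Conditionally on the edges inside the groups, the new vertices are joined independently with probability $p^{g^2}$, which is close to $1/e$.

If $p<p_0$, we form $\lfloor n/s\rfloor$ disjoint groups of $s=\lceil2/p\rceil$ vertices. Their number tends to infinity because $pn\to\infty$. By \cite{AKS}, there is an absolute $\alpha>0$ such that $G(s,2/s)$ contains a path on $\alpha s$ vertices with probability tending to one as $s\to\infty$. As $p_0$ is small, at least a third of the groups contain such a path. From each of these paths we take $\lfloor\alpha s/g\rfloor$ disjoint subpaths on $g$ vertices. We contract the subpaths and delete the remaining vertices. Only $o(r^2)$ pairs of new vertices come from the same group. Conditionally on the edges inside the groups, the other pairs are joined independently with probability $1-(1-p)^{g^2}$, which is close to $1-1/e$.

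In each case $r\to\infty$, and all but $o(r^2)$ pairs of vertices of $G'$ are joined independently, with a probability in $[p_0,1-p_0]$. The number of induced $8$-cycles involving only these pairs has expectation at least an absolute constant times $r^8$, and variance $O(r^{14})$. Chebyshev's inequality gives the claim. The final assertion of the theorem is the case $p=1/2$.\qed

\section{Examples}\label{sec:examples}

The first example shows that a positive density of induced $4$-cycles is not enough in Theorem~\ref{thm:dense}. It also shows that the classes in Theorem~\ref{thm:blowup} cannot be taken to be independent sets.

\begin{exa}\label{exa:bipartite}
We have $\mld(K_{m,m})\le2^{O(m\log m)}$. To see this, write a critical point and its inverse as
\[
K=\begin{bmatrix}D_1&B\\B^\top&D_2\end{bmatrix},\qquad
\Sigma=\begin{bmatrix}X_1&R\\R^\top&X_2\end{bmatrix}.
\]
Here $D_1,D_2$ are diagonal, while $R$ and the diagonals of $X_1,X_2$ are given by the data. For generic data, the matrices $R,D_1,D_2$ are invertible and $M=RD_2R^\top D_1$ has distinct eigenvalues at every critical point. Indeed, these are open conditions on $K$, and they hold for a generic $K$ with diagonal $B$.

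The equation $K\Sigma=I$ gives $B=(I-D_1X_1)R^{-\top}$ and $X_2=D_2^{-1}(I-B^\top R)$. It also shows that $T=X_1D_1$ satisfies $T^2-T=M$. So $T$ commutes with $M$, and $T=\sum_{j<m}c_jM^j$ for unique scalars $c_j$. The critical points therefore correspond to distinct isolated solutions of a system of equations of degree $O(m)$ in $5m$ unknowns, namely the $c_j$ and the diagonal entries of $D_1^{\pm1},D_2^{\pm1}$. B\'ezout's theorem gives the bound.
\end{exa}

The second example concerns the lattice models of spatial statistics. Their ML-degree is at least exponential in the number of edges, uniformly in the range of interaction.

\begin{exa}
Let $m\ge12r$, and join two points of $\{0,\dots,m-1\}^2$ if their distance in the maximum norm is at most $4r$. This graph $G$ has $O(m^2r^2)$ edges. The four squares of $r\times r$ points with lower left corners $(0,3r)$, $(3r,0)$, $(6r,3r)$, $(3r,6r)$ induce $C_4[r^2]$. There are no edges between different translates of this subgraph by vectors in $12r\mathbb Z^2$. The ML-degree is multiplicative over connected components \cite[Lemma~4.2]{SU10}. Hence Proposition~\ref{prop:monotone} and Theorem~\ref{thm:blowup} give
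\[
\log_2\mld(G)\;\ge\;\Big\lfloor\frac m{12r}\Big\rfloor^2\frac{r^4}{576}\;\ge\;c\,|E(G)|
\]
for an absolute constant $c>0$.
\end{exa}

\begin{rem}
Our constants are far from optimal, and we do not know whether $n^{-2}\log\mld(G(n,p))$ converges for fixed $p$. When $\bar p\to0$, the bounds in Theorem~\ref{thm:random} differ by a factor of order $\log(1/\bar p)$. We leave open which of the two is closer to the truth.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os, E.~Szemer\'edi, \emph{The longest path in a random graph}, Combinatorica 1 (1981), 1--12.

\bibitem{ADMV} C.~Am\'endola, R.~A.~Dinu, M.~Micha\l{}ek, M.~Vodi\v{c}ka, \emph{On the maximum likelihood degree for Gaussian graphical models}, arXiv:2410.07007.

\bibitem{CGW} F.~R.~K.~Chung, R.~L.~Graham, R.~M.~Wilson, \emph{Quasi-random graphs}, Combinatorica 9 (1989), 345--362.

\bibitem{CF} D.~Conlon, J.~Fox, \emph{Bounds for graph regularity and removal lemmas}, Geom. Funct. Anal. 22 (2012), 1191--1256.

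\bibitem{DV} R.~A.~Dinu, M.~Vodi\v{c}ka, \emph{Proof of a conjecture of Drton, Sturmfels and Sullivant on the maximum likelihood degree of the Gaussian graphical model of a cycle}, arXiv:2503.02704.

\bibitem{Fulton} W.~Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem{JKW} Y.~Jiang, K.~Kohn, R.~Winter, \emph{Linear spaces of symmetric matrices with non-maximal maximum likelihood degree}, Le Matematiche 76 (2021); arXiv:2012.00145.

\bibitem{Kalai} G.~Kalai, \emph{Algebraic shifting}, in: Computational Commutative Algebra and Combinatorics, Adv. Stud. Pure Math. 33 (2002), 121--163.

\bibitem{Kelmans} A.~K.~Kelmans, \emph{On graphs with randomly deleted edges}, Acta Math. Acad. Sci. Hungar. 37 (1981), 77--88.

\bibitem{KS} J.~Koml\'os, M.~Simonovits, \emph{Szemer\'edi's regularity lemma and its applications in graph theory}, in: Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~2, Bolyai Soc. Math. Stud. 2 (1996), 295--352.

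\bibitem{MMMSV} L.~Manivel, M.~Micha\l{}ek, L.~Monin, T.~Seynnaeve, M.~Vodi\v{c}ka, \emph{Complete quadrics: Schubert calculus for Gaussian models and semidefinite programming}, arXiv:2011.08791.

\bibitem{Metya} N.~Metya, \emph{Maximum likelihood degrees via one-edge chordal completion}, arXiv:2610.19669.

\bibitem{Strassen} V.~Strassen, \emph{Relative bilinear complexity and matrix multiplication}, J. Reine Angew. Math. 375/376 (1987), 406--443.

\bibitem{SU10} B.~Sturmfels, C.~Uhler, \emph{Multivariate Gaussians, semidefinite matrix completion, and convex algebraic geometry}, Ann. Inst. Statist. Math. 62 (2010), 603--638; arXiv:0906.3529.

\bibitem{Uhler} C.~Uhler, \emph{Geometry of maximum likelihood estimation in Gaussian graphical models}, Ann. Statist. 40 (2012), 238--261.

\bibitem{Valiant} L.~G.~Valiant, \emph{Short monotone formulae for the majority function}, J. Algorithms 5 (1984), 363--366.

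\end{thebibliography}

\end{document}
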